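# Construction of harmonic diffeomorphisms in a conformal class

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study harmonic diffeomorphisms between Riemannian manifolds of dimension $n\ge3$, open or closed, when the metric $g_0$ of the source varies in its conformal class. We prove that every diffeomorphism is a uniform limit of diffeomorphisms that are harmonic for metrics $e^{2\varphi}g_0$, with $\int(\cosh a\varphi-1)$ arbitrarily small. This holds for every $a<n-2$, and the exponent is sharp. As an application, every Hadamard manifold of dimension $n\geq 3$, in particular $\mathbb H^n$, is the image under a harmonic diffeomorphism of $\mathbb R^n$ with a complete parabolic conformal metric, arbitrarily close to the Euclidean metric in an integral sense.

## 1. Introduction

Heinz showed that the disk admits no harmonic diffeomorphism onto the Euclidean plane [He]. Schoen and Yau then asked how much of the conformal geometry of a surface a harmonic diffeomorphism must preserve [S-Y]. Collin and Rosenberg found a harmonic diffeomorphism from $\mathbb C$ onto $\mathbb H^2$ [C-R], and Gálvez and Rosenberg extended this to Hadamard surfaces with curvature bounded above by a negative constant [G-R]. For closed surfaces, Jost and Schoen proved that every diffeomorphism is homotopic to a harmonic diffeomorphism, for any conformal structure on the source and any metric on the target [J-S].

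These theorems rest on univalence properties that fail in higher dimensions. A harmonic map homotopic to a diffeomorphism of closed negatively curved manifolds need not be injective [F-O-R]. Shi and Tam constructed entire harmonic maps from $\mathbb R^n$ to hyperbolic spaces [S-T], while the results known to us on diffeomorphisms exclude symmetric examples; see [D-F] and its references. Eells and Ferreira proved that on a closed manifold of dimension at least three, every homotopy class contains a map that is harmonic after a conformal change of the source [E-F]. Their maps need not be injective, and their conformal factor need not be close to one.

In this paper we settle the existence problem for harmonic diffeomorphisms with a prescribed conformal class on the source, in all dimensions $n\ge3$. There is no obstruction. Any diffeomorphism $(M,g_0)\to(N,h)$ can be approximated by diffeomorphisms harmonic for metrics $e^{2\varphi}g_0$ (Theorem 1). We assume nothing on curvature, topology or completeness. Moreover $\int_M(\cosh a\varphi-1)$ can be made arbitrarily small for every $a<n-2$. For $a=n-2$ this is possible only if the given map is already harmonic.

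When $N$ is a Hadamard manifold, the new metric can also be made complete and parabolic (Theorem 2). Thus the theorem of Collin and Rosenberg has a conformal version in every dimension, with no bounds on the negative curvature of the target.

In dimension two the conformal factor does not enter the equation; in higher dimensions it does. We do not decide whether the Euclidean metric itself admits a harmonic diffeomorphism onto $\mathbb H^n$, $n\ge3$. Remark 3 shows that such a map could have no continuous symmetry.

The construction runs as follows. A diffeomorphism is harmonic for the pull-back of the target metric. Following Nash [N], we write a conformal multiple of this metric as $g_0+\sum b_j^2d\ell_j^2$, and we remove the terms $b_j^2d\ell_j^2$ one at a time. Each term is traded for a conformal factor that oscillates rapidly with $\ell_j$. The map then acquires a corrugation with positive Jacobian (§5), and we correct it to an exact solution by a perturbation with compact support (§6). That oscillating isotropic media can imitate anisotropic ones goes back to Marino and Spagnolo [M-S]. The positivity of the Jacobian in layered media is also known in homogenization [B-N]. Our task is to obtain exact smooth diffeomorphisms for the nonlinear equation, when the Jacobi operator may be degenerate and the manifold may be open.

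## 2. Conductivities and stresses

Manifolds are smooth, connected, without boundary, and of dimension $n\ge3$.

A *conductivity* $A$ on $M$ is a smooth positive definite section of $S^2TM$ with values in densities. A map $u:M\to(N,h)$ is *$A$-harmonic* if
$$\tau_A(u)=\nabla_i(A^{ij}\partial_ju)=0 .$$
The conductivity of a metric $g$ is $\sqrt{\det g}\,g^{ij}$. Multiplying $g$ by $e^{2\varphi}$ multiplies its conductivity by $e^{(n-2)\varphi}$.

If $u$ is a diffeomorphism, its *stress* is $\sigma=u_*A$. We divide by the volume density of $h$ and regard $\sigma$ as a tensor on $N$. Integration by parts gives $\operatorname{div}\sigma=u_*\tau_A(u)$. So $u$ is $A$-harmonic exactly when $\operatorname{div}\sigma=0$.

For a positive definite tensor $\sigma$ on $N$, the *Jacobi operator* on vector fields is
$$J_\sigma w=\nabla_i(\sigma^{ij}\nabla_jw)+\sigma^{ij}R^h(w,e_i)e_j .$$
Its solutions, the *Jacobi fields*, have the unique continuation property [A].

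We write $\mathfrak k(O)$ for the space of Killing fields of $h$ on an open set $O$. When $\operatorname{div}\sigma=0$, Killing fields are Jacobi fields. If $Z$ is Killing, then every map $u$ satisfies
$$\partial_i\big(A^{ij}\langle\partial_ju,Z\circ u\rangle\big)=\langle\tau_A(u),Z\circ u\rangle. \tag{1}$$

We use two known results.

**Compact Support Theorem** [De]. *Let $O\subset N$ be open with finitely many components, and let $L\subset O$ be compact. There is a compact $L'\subset O$ such that every smooth vector field supported in $L$ and $L^2$-orthogonal to $\mathfrak k(O)$ is the divergence of a smooth symmetric tensor supported in $L'$.*

To get this form, apply [De] to a smooth relatively compact subdomain of $O$ that contains $L$ and has the same Killing fields. Such a subdomain exists because the dimension of the Killing algebra stabilizes along an exhaustion. By the open mapping theorem, if the vector fields tend to $0$ in $C^\infty$, the tensors can be chosen to do the same.

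**Decomposition Lemma** [N]. *A smooth positive definite quadratic form $S$ on $M$ is a locally finite sum $\sum_j b_j^2\,d\ell_j^2$. Here $b_j\ge0$ is smooth with compact support in a chart, and $\ell_j$ is a nonconstant linear function in that chart. At each point, the forms $d\ell_j^2$ with $b_j>0$ span $S^2T^*M$, and their number is bounded in terms of $n$.*

**Proof:** Near a given point, $S$ is a combination with positive coefficients of a basis of $S^2T^*M$ consisting of forms $d\ell^2$. Refine the resulting cover to a locally finite one of multiplicity at most $n+1$. Then use a partition of unity $\sum\zeta^2=1$ with $\zeta\ge0$. ∎

## 3. The approximation theorem

**Theorem 1.** *Let $f:(M,g_0)\to(N,h)$ be a diffeomorphism of Riemannian manifolds of dimension $n\ge3$. Let $0<a<n-2$, let $\varepsilon>0$, and let $\delta$ be a positive continuous function on $M$. There are $\varphi\in C^\infty(M)$ and a harmonic diffeomorphism $u:(M,e^{2\varphi}g_0)\to(N,h)$ such that*
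$$\operatorname{dist}(u,f)<\delta\qquad\text{and}\qquad\int_M(\cosh a\varphi-1)\,dv_{g_0}<\varepsilon .$$
*If this conclusion holds with $a=n-2$ for all $\varepsilon$ and $\delta$, then $f$ is harmonic for $g_0$.*

We first describe the objects of the induction. Fix a decomposition as in the lemma above, and put $U_j=\{b_j>0\}$. Determinants and traces on $M$ are taken relative to $g_0$.

**Definition 1.** *A triple of level $k$ is $(G,\rho,u)$, where*
$$G=g_0+\sum_{j\ge k}b_j^2\,d\ell_j^2 ,$$
*the $b_j\ge0$ are smooth functions with $\{b_j>0\}=U_j$, $\rho$ is a smooth positive function, and $u:M\to N$ is a diffeomorphism which is harmonic for $A=\rho\,G^{-1}dv_{g_0}$.*

The sets $U_j$ and the functions $\ell_j$ stay fixed, but the $b_j$ may change during the construction. Put $R=G/\rho$, so that $A=R^{-1}dv_{g_0}$. An *admissible variation* is a finite sum
$$\dot R=\zeta_0G+\sum_{j\ge k}\zeta_j\,d\ell_j^2,\qquad \zeta_0\in C_c^\infty(M),\quad \zeta_j\in C_c^\infty(U_j).$$
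If the $\zeta$'s are small enough, $R+\dot R$ is again of the form $G/\rho$ at level $k$. The corresponding variation of the stress is $\dot\sigma=-u_*(R^{-1}\dot RR^{-1}dv_{g_0})$. Every tensor with compact support disjoint from $\bigcup_{j<k}\overline U_j$ is admissible.

**Definition 2.** *A triple is regular if every Jacobi field $y$ of its stress, defined on all of $N$ and satisfying $\int\langle\dot\sigma,\nabla y\rangle=0$ for all admissible variations, is a Killing field.*

Every triple of level $1$ is regular, since all compactly supported variations are then admissible.

For a triple of level $k$, put
$$G'=G-b_k^2\,d\ell_k^2,\qquad t=b_k^2\,|d\ell_k|^2_{G'} .$$
Then $\det G=(1+t)\det G'$. Brackets $\langle\,\cdot\,\rangle_\theta$ denote the mean over $\theta\in\mathbb R/\mathbb Z$. The next proposition is proved in §5 and §6.

**Proposition 1.** *Let $(G,\rho,u)$ be a regular triple of level $k$. Let $r(x,\theta)>0$ be smooth and even in $\theta$, with*
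$$\langle r\rangle_\theta=1,\qquad\langle 1/r\rangle_\theta=1+t .$$
*Put $r_\lambda(x)=r(x,\lambda\ell_k(x))$. For large $\lambda$ there are regular triples $(G_\lambda,\rho_\lambda,u_\lambda)$ of level $k+1$, equal to $(G',\rho,u)$ outside a fixed compact set, such that as $\lambda\to\infty$:*

*i) $(G_\lambda,\rho_\lambda/r_\lambda,u_\lambda)\to(G',\rho,u)$ uniformly, and in $C^\infty$ on compact subsets of $M-\overline U_k$;*

*ii) the stress of $u_\lambda$ converges weakly to that of $u$.*

By Jensen's inequality, $r\equiv1$ where $t=0$. Where $t>0$, $r$ is nonconstant in $\theta$. We use the following profiles.

**Lemma 1.** *There is a smooth positive function $r$ of $\theta\in\mathbb R/\mathbb Z$, $\sqrt t\ge0$, $s\in(0,1)$ and $\eta\in(0,\frac14]$, even in $\theta$, with $\langle r\rangle_\theta=1$ and $\langle1/r\rangle_\theta=1+t$, such that, with absolute constants:*

*i) $c\eta/(1+t)\le r\le C/\eta$;*

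*ii) $r=(1+t)^{-s}(1+O(\eta))$ outside a set of $\theta$ of measure at most $2\eta$.*

**Proof:** Take even bump functions $\kappa_1,\kappa_2\ge0$ centered at $0$ and $\frac12$, depending smoothly on $\eta$. We ask that each have mean $1$, be bounded by $C/\eta$, and be supported in an interval of length $\eta$. For $\mu\ge0$ put
$$x=(1+\mu)^s-1,\qquad y=(1+\mu)^{1-s}-1,\qquad q=\frac{1+x\kappa_1}{1+y\kappa_2}.$$
Then
$$1+x-\eta\le\langle q\rangle_\theta\le1+x,\qquad 1+y-\eta\le\langle1/q\rangle_\theta\le1+y .\tag{2}$$

Consider
$$P(\mu)=\langle q\rangle_\theta\langle1/q\rangle_\theta=\iint\cosh\big(\log q(\theta)-\log q(\theta')\big)\,d\theta\,d\theta'.$$
Each nonzero difference $|\log q(\theta)-\log q(\theta')|$ has positive derivative in $\mu$. Hence $P'>0$ for $\mu>0$, and $P-1$ vanishes to order exactly two at $0$. Thus $\sqrt{P-1}$ is a diffeomorphism of $[0,\infty)$, and the equation $P(\mu)=1+t$ defines $\mu$ as a smooth function of $(\sqrt t,s,\eta)$.

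Set $r=q/\langle q\rangle_\theta$. By (2), $1+\mu=(1+t)(1+O(\eta))$, and both assertions follow. ∎

The existence part of Theorem 1 is a special case of the next statement. Take for $A$ the conductivity of $f^*h$, and take $B=\emptyset$.

**Proposition 2.** *Let $f$ be an $A$-harmonic diffeomorphism, let $B\subset M$ be closed, and let $a,\varepsilon,\delta$ be as in Theorem 1. Let $(\Theta_i)$ be a locally finite family of smooth compactly supported tensors on $N$, and let $\varepsilon_i>0$. There are $\varphi$ and a harmonic diffeomorphism $u:(M,e^{2\varphi}g_0)\to(N,h)$ such that:*

*i) $\operatorname{dist}(u,f)<\delta$ and $\int_{M-B}(\cosh a\varphi-1)\,dv_{g_0}<\varepsilon$;*

*ii) on $B$, $\ c_n\det A/(\operatorname{tr}A)^{n-1}\le e^{(n-2)\varphi}\le C_n\operatorname{tr}A$;*

*iii) the stresses of $u$ and $f$ satisfy $|\int\langle\sigma_u-\sigma_f,\Theta_i\rangle|<\varepsilon_i$ for all $i$.*

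**Proof:** Shrink $\delta$ so that every map within $\delta$ of $f$ is properly homotopic to $f$. Put $p=a/(n-2)<1$.

*The first triple.* Write $A=\rho_1G_1^{-1}dv_{g_0}$, with $\rho_1\ge2\operatorname{tr}A$ to be chosen. Then $G_1>g_0$ and $\det G_1=\rho_1^n/\det A$. If $\rho_1$ is large, then $1<\rho_1<\det G_1$, so there is a smooth function $s$ with values in $(0,1)$ such that $\rho_1=(\det G_1)^s$.

We make this choice outside a thin neighborhood of $B$. On $B$ we take $\rho_1=2\operatorname{tr}A$ and $s=\frac12$. In between we interpolate with a cutoff function. The function $s$ is now fixed.

To a triple we associate
$$\omega=\log\rho-s\log\det G,\qquad I=\int_{M-B}(\cosh p\omega-1)\,dv_{g_0}.$$
The function $\omega_1$ vanishes outside the chosen neighborhood of $B$, and it is locally bounded independently of that neighborhood. So we can arrange $I_1<\varepsilon/2$. Apply the Decomposition Lemma to $G_1-g_0$. Then $(G_1,\rho_1,f)$ is a regular triple of level $1$.

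*The induction.* Given a regular triple $(G_k,\rho_k,u_k)$, apply Proposition 1 with the profile of Lemma 1. We use the function $s(x)$ and a smooth function $\eta(x)$ equal to $\frac14$ on $B$. As $\lambda\to\infty$,
$$\omega_{k+1}=\omega_k+\log r_\lambda+s\log(1+t)+o(1)$$
uniformly, and nothing changes outside a fixed compact set. Hence
$$I_{k+1}-I_k\longrightarrow\int_{M-B}\Big(\big\langle\cosh p(\omega_k+\log r+s\log(1+t))\big\rangle_\theta-\cosh p\omega_k\Big)dv_{g_0}.$$
The integrand is supported in $\overline U_k$. By Lemma 1 it is $O(\eta^{1-p})$; this is where $p<1$ is used. Choose $\eta$ very small outside a thin neighborhood of $B$, and then $\lambda$ large. We obtain $I_{k+1}<I_k+2^{-k-2}\varepsilon$.

We also take $\lambda$ so large that the following hold.

- $\operatorname{dist}(u_{k+1},u_k)<2^{-k-1}\delta$.
- The integral of the stress against each $\Theta_i$ changes by less than $2^{-k-1}\varepsilon_i$. Only finitely many $i$ are concerned.
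- The ratios $\rho_{k+1}/(\rho_kr_\lambda)$ and $\det G_{k+1}/\det G_k'$ are within $2^{-k-1}$ of $1$.
- The triple changes very little in $C^k(L_k)$, where $(L_k)$ is a fixed exhaustion by compact sets with $L_k$ disjoint from $\bigcup_{j\ge k}\overline U_j$.

If $M$ is closed, the process stops after finitely many steps. Otherwise the last condition lets us ensure that $\rho_k$ and $u_k$ converge smoothly on compact sets to a positive function $\rho$ and a local diffeomorphism $u$. In both cases the final $G$ is $g_0$.

*The limit.* Define $\varphi$ by $e^{(n-2)\varphi}=\rho$. Then $u$ is harmonic for $e^{2\varphi}g_0$. It is a proper local diffeomorphism, hence a covering. It is homotopic to $f$, hence a diffeomorphism. Since $\omega_k\to(n-2)\varphi$, Fatou's lemma gives i). Assertion iii) follows from the second condition above.

On $B$ we have $\eta=\frac14$. By Lemma 1, multiplication by $r_\lambda$ increases $\rho_k$ by at most an absolute factor. Together with the passage from $G_k$ to $G_k'$, it decreases $\rho_k/\det G_k$ by at most an absolute factor. Each point lies in a number of sets $U_k$ bounded in terms of $n$. Therefore $c_n\rho_1/\det G_1\le\rho\le C_n\rho_1$ on $B$, which is ii). ∎

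**End of the proof of Theorem 1:** Suppose that $u_k\to f$ uniformly, that $u_k$ is harmonic for $e^{2\varphi_k}g_0$, and that $\rho_k=e^{(n-2)\varphi_k}$ satisfies
$$2\int(\cosh(n-2)\varphi_k-1)=\int\frac{(\rho_k-1)^2}{\rho_k}\longrightarrow0 .$$
Then $\rho_k\to1$ in $L^1_{\rm loc}$. In small charts the equation reads
$$\operatorname{div}(\rho_k\nabla u_k)+\rho_k\Gamma(u_k)(\nabla u_k,\nabla u_k)=0 .$$
Put $z=u_k-f$, let $\zeta$ be a cutoff function, and put $E=\int\zeta^2\rho_k|\nabla z|^2$. Testing the equation with $\zeta^2z$ gives
$$E+\int\zeta^2\rho_k\nabla f\cdot\nabla z=o(1)(1+E).$$
In the remaining integral, write $\rho_k=1+(\rho_k-1)$. The first part is $o(1)$ after an integration by parts. The second is $o(1)\sqrt E$ by the Cauchy–Schwarz inequality. So $E\to0$.

It follows that $\rho_k\nabla u_k\to\nabla f$ and $\rho_k\nabla u_k\otimes\nabla u_k\to\nabla f\otimes\nabla f$ in $L^1_{\rm loc}$. The equation passes to the limit, so $f$ is harmonic for $g_0$. ∎

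**Remark 1:** Take $B=M$ in Proposition 2. If some metric uniformly equivalent to $g_0$ admits a harmonic diffeomorphism onto $N$, then so does a metric $e^{2\varphi}g_0$ with $\varphi$ bounded.

## 4. Conformal type

A manifold is *parabolic* if it has no positive Green function. Equivalently, it carries compactly supported functions that converge to $1$ locally uniformly and whose energies tend to $0$.

**Theorem 2.** *Let $(N,h)$ be a Hadamard manifold of dimension $n\ge3$, and let $g_0$ be any Riemannian metric on $\mathbb R^n$. Let $0<a<1$ and $\varepsilon>0$. There is a complete parabolic metric $g=e^{2\varphi}g_0$, with*
$$\int(\cosh a\varphi-1)\,dv_{g_0}<\varepsilon,$$
*that admits a harmonic diffeomorphism onto $N$.*

**Proof:** Identify $\mathbb R^n$ with $N$ by a diffeomorphism. Fix $o\in N$, and let $d$ be the distance to $o$. We construct a suitable divergence free stress from geodesics.

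For a unit vector $v$, let $D(v)$ be the minimum of $d^2$ on the geodesic tangent to $v$. Since $d^2$ is strictly convex, $D$ is smooth. It is invariant under the geodesic flow. For a smooth function $\beta\ge0$, put
$$\sigma_\beta(x)=\int_{U_xN}\beta(D(v))\,v\otimes v\,dv .$$
The invariance of the Liouville measure gives $\operatorname{div}\sigma_\beta=0$.

Let $m(\beta)$ be the integral of $\beta\circ D$ over the space of oriented geodesics. It is finite if $\beta$ has compact support or decays fast enough. A geodesic meets the ball $\{d\le R\}$ in a segment of length at most $2R$. Hence
$$\int_{\{d\le R\}}\operatorname{tr}_h\sigma_\beta\,dv_h\le2R\,m(\beta).\tag{3}$$

Choose $\beta_0>0$ with $m(\beta_0)<\infty$. For $j\ge1$, let $\beta_j$ be positive exactly on $(R_j^2,(R_j+3)^2)$. Then $\sigma_{\beta_j}$ vanishes on $\{d\le R_j\}$. It is positive definite on the shell $S_j=\{R_j+1\le d\le R_j+2\}$, because there all directions nearly orthogonal to $\nabla d$ contribute. We set
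$$\sigma=\sigma_{\beta_0}+\sum_{j\ge1}T_j\sigma_{\beta_j},$$
where $R_1=1$ and the numbers $T_1,R_2,T_2,\dots$ are chosen in this order, with $R_{j+1}\ge4R_j+4$. The identity is harmonic for $A=\sigma\,dv_h$.

*Choice of $T_j$.* On $S_j$ the eigenvalues of $A$ are comparable to $T_j$, for $T_j\ge1$, with constants depending only on earlier choices. Put
$$B_j=\{R_j+1\le d\le R_j+1+\delta_j\},\qquad \delta_j=C_jT_j^{-1/(n-2)} .$$
Any $\varphi$ satisfying ii) of Proposition 2 on $B_j$ has $e^\varphi$ comparable to $T_j^{1/(n-2)}$ there. Fix $C_j$ so large that every curve crossing $B_j$ then has length at least $1$ for $e^{2\varphi}g_0$. The integral of $\cosh a\varphi$ over $B_j$ is $O\big(T_j^{(a-1)/(n-2)}\big)$. Choose $T_j$ so large that this is less than $2^{-j-1}\varepsilon$ and that $\delta_j<1$.

*Choice of $R_{j+1}$.* Let $\chi_j$ be a smooth function equal to $1$ on $\{d\le R_j\}$ and supported in $\{d<R_{j+1}\}$, with $|d\chi_j|\le2/R_{j+1}$. By (3),
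$$\int\sigma(d\chi_j,d\chi_j)\,dv_h\le\frac8{R_{j+1}}\Big(m(\beta_0)+\sum_{i\le j}T_i\,m(\beta_i)\Big).$$
Choose $R_{j+1}$ so that this is less than $1/j$.

Now apply Proposition 2 with $B=\bigcup B_j$, $\Theta_j=d\chi_j^2$, $\varepsilon_j=1/j$, and $\varepsilon/2$ in place of $\varepsilon$. A divergent curve crosses all but finitely many $B_j$, so $g$ is complete. The $g$-energy of $\chi_j\circ u$ is $\int\langle\sigma_u,\Theta_j\rangle<2/j$, so $g$ is parabolic. ∎

**Remark 2:** With $g_0$ Euclidean and $N=\mathbb H^n$, Theorem 2 shows that complete manifolds related by a harmonic diffeomorphism need not be quasiconformally equivalent, nor have the same potential theoretic type. The prescription of an arbitrary $g_0$ and an arbitrary Hadamard target, and the smallness of $\varphi$, are what require the general construction. For rotationally symmetric data alone, the equation reduces to an ordinary differential equation.

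**Remark 3:** Let $u:\mathbb R^n\to\mathbb H^n$ be harmonic for the Euclidean metric. Suppose $du(X)=Y\circ u$ for Killing fields $X$ and $Y\ne0$. Then $u$ is not surjective.

Indeed, let $\beta$ be the distance to the axis or fixed set of $Y$. If $Y$ is parabolic, let $\beta$ be a Busemann function centered at its fixed point. Then $\beta$ is convex, and $\nabla^2\beta(Y,Y)\ge ce^{2\beta}$ where $\beta\ge1$. So $|X|^2\Delta(\beta\circ u)\ge ce^{2\beta\circ u}$ where $\beta\circ u\ge1$. On the ball with center $x$ and radius $1+|x|$ we have $|X|\le C(1+|x|)$. The Keller–Osserman estimate [O] on this ball bounds $\beta\circ u(x)$ from above, independently of $x$.

## 5. Removing one term of the decomposition

We begin the proof of Proposition 1. Pulling back $h$ by $u$, we may assume that $N=M$ and that $u$ is the identity. We identify $A$ with its stress $\sigma$. Write $b$, $\ell$, $U$ for $b_k$, $\ell_k$, $U_k$. Put
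$$R_\lambda=\frac{G'}{\rho\,r_\lambda},\qquad A_\lambda=R_\lambda^{-1}dv_{g_0}.$$

Let $\xi$ be the vector field that is $G'$-orthogonal to $\ker d\ell$ and satisfies $d\ell(\xi)=1$. It is also $G$-orthogonal to $\ker d\ell$. The metrics $G$ and $G'$ agree on $\ker d\ell$, and $G(\xi,\xi)=(1+t)G'(\xi,\xi)$.

Split $A=A^T+A^N$ along $\ker d\ell\oplus\mathbb R\xi$. Then $A_\lambda(x)=\mathcal A(x,\lambda\ell(x))$, where
$$\mathcal A=rA^T+m^{-1}A^N,\qquad m=\frac1{r(1+t)},\qquad\langle m\rangle_\theta=1 .$$

**Lemma 2.** *For large $\lambda$ there are diffeomorphisms $\psi_\lambda$, equal to the identity outside $\overline U$ and converging uniformly to it, such that the tensors $\sigma_\lambda=(\psi_\lambda)_*A_\lambda$ are uniformly positive definite on compact sets and satisfy*
$$|\sigma_\lambda|+\lambda^{-1}|\nabla\sigma_\lambda|\le C\ \text{ on compact sets},\qquad \sup|\operatorname{div}\sigma_\lambda|\le C\lambda^{-2},\qquad\sigma_\lambda\rightharpoonup\sigma .$$

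**Proof:** In the chart containing $\overline U$, we look for
$$\psi_\lambda(x)=x+\sum_{i=1}^3\lambda^{-i}\psi_i(x,\lambda\ell(x)),$$
with $\psi_i$ periodic and of mean zero in $\theta$. Substitute this into
$$\tau^c=\partial_i(A_\lambda^{ij}\partial_j\psi^c)+A_\lambda^{ij}\,\Gamma^c_{ab}(\psi)\,\partial_i\psi^a\partial_j\psi^b .$$
We obtain $\tau=\lambda\tau_1+\tau_2+\lambda^{-1}\tau_3+O(\lambda^{-2})$, where
$$\tau_i(x,\theta)=\partial_\theta\big(\mathcal A(d\ell,d\ell)\,\partial_\theta\psi_i\big)+\text{terms determined by }\psi_1,\dots,\psi_{i-1}.$$
The equation $\tau_i=0$ can be solved for $\psi_i$ as soon as these last terms have mean zero.

Take $\partial_\theta\psi_1=(m-1)\xi$. The leading part of $d\psi_\lambda$ is then the linear map $E$ equal to the identity on $\ker d\ell$ and sending $\xi$ to $m\xi$. We have
$$E\mathcal A=rA^T+A^N,\qquad E\mathcal AE^{*}=rA^T+mA^N,\qquad\det E=m>0.\tag{4}$$
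The first tensor in (4), applied to $d\ell$, does not depend on $\theta$. So $\tau_1=0$.

The first two tensors in (4) have mean $A$. Hence the mean of $\tau_2^c$ is $\partial_iA^{ic}+\Gamma^c_{ab}A^{ab}=\tau_A(\mathrm{id})^c=0$, and we can solve for $\psi_2$.

Since $r$ is even, $\psi_1$ is odd and $\psi_2$ is even in $\theta$. The formal expansion is invariant under $(\lambda,\theta)\mapsto(-\lambda,-\theta)$, so the known terms of $\tau_3$ are odd. We can therefore solve for $\psi_3$.

All the $\psi_i$ vanish outside $\overline U$. For large $\lambda$, (4) shows that $\psi_\lambda$ is a local diffeomorphism. It is the identity outside a compact subset of the chart and is uniformly close to the identity, so it is a diffeomorphism. Its differential and the inverse of its differential are bounded, and its second derivatives are $O(\lambda)$. This gives the stated bounds. Finally, the weak limit of $\sigma_\lambda$ is $\langle E\mathcal AE^*\rangle_\theta=A$. ∎

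Removing a term leaves fewer admissible variations. The next lemma shows that oscillating variations of the conformal factor replace the lost ones.

Consider admissible variations at level $k+1$ of the form $\dot R(x,\lambda\ell(x))$, with $\dot R(x,\theta)$ smooth, periodic in $\theta$, and of one of the three types listed in the proof below. Let $T_\lambda$ be the resulting variation of $\sigma_\lambda$, with $\psi_\lambda$ held fixed. Let $\mathcal T$ be the span of the weak limits of these $T_\lambda$.

**Lemma 3.** *Let $y$ be a vector field and $V$ an open set. Suppose $\int\langle T,\nabla y\rangle=0$ for all $T\in\mathcal T$ supported in $V$. Then $\langle\dot\sigma,\nabla y\rangle=0$ on $V$, for every admissible variation of the given triple of level $k$.*

**Proof:** Let $D$ be the linear map equal to $r$ on $\ker d\ell$ and fixing $\xi$. By (4), $E\mathcal A=DA$. So $T_\lambda$ converges weakly to the variation of $\sigma$ produced by the tensor
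$$\overline{R}=\big\langle\dot R(D\,\cdot,D\,\cdot)\big\rangle_\theta .$$
We compute $\overline R$ for three types of variations.

1. If $\dot R=\zeta G'/r$ with $\zeta\in C_c^\infty(M)$, then $\overline R=\zeta G$.

2. On $U$, $r$ is nonconstant in $\theta$. So there is a smooth $\gamma(x,\theta)$, affine in $r^2$, with $\langle\gamma\rangle_\theta=1$ and $\langle\gamma r^2\rangle_\theta=0$. If $\dot R=\zeta\gamma G'$ with $\zeta\in C_c^\infty(U)$, then $\overline R=\zeta\,d\ell^2/|d\ell|_{G'}^2$.

3. If $\dot R=\zeta\,d\ell_j^2/r$ with $j>k$ and $\zeta\in C_c^\infty(U_j)$, then $\overline R=\zeta\big(d\ell_j^2+t\,d\ell_j(\xi)^2d\ell^2\big)$.

Since $\zeta$ is arbitrary, the hypothesis on $y$ holds pointwise for these tensors. The function $t$ vanishes outside $U$. So at each point they span the same space as the admissible variations of level $k$. ∎

## 6. The exact solution

We now correct $\psi_\lambda$ to a harmonic diffeomorphism. Write $J=J_\sigma$ and $J_\lambda=J_{\sigma_\lambda}$.

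If $M$ is closed, put $K=\Omega=M$, $O=\emptyset$ and $\chi=1$.

If $M$ is open, let $K$ be a smooth compact domain containing $\bigcup_{j\le k}\overline U_j$ in its interior, such that no component of $M-K$ is relatively compact. Choose a connected smooth domain $\Omega$, with $K\subset\Omega\Subset M$, and put $O=\Omega-K$. We take $\Omega$ so that $O$ meets each component of $M-K$ in a connected set, and so that $\mathfrak k(O)=\mathfrak k(M-K)$. This is possible because the Killing algebras stabilize along an exhaustion. Let $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$, equal $1$ near $K$.

Let $\mathcal J$ be the space of Jacobi fields of $\sigma$ on $M$ that are Killing outside $K$. It has finite dimension, by ellipticity in the closed case and by unique continuation in the open case. By regularity of the triple and Lemma 3, we can choose $T_1,\dots,T_d\in\mathcal T$, supported in the interior of $K$, such that
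$$y\in\mathcal J\ \text{ and }\ \int\langle T_i,\nabla y\rangle=0\ \text{ for all }i\quad\Longrightarrow\quad y\in\mathfrak k(M).\tag{5}$$
Let $\dot R_{i,\lambda}$ be the corresponding oscillating variations, and let $T_{i,\lambda}\rightharpoonup T_i$ be the resulting variations of $\sigma_\lambda$.

To cut off a correction in $O$, we must preserve the fluxes of Killing fields. For $Z\in\mathfrak k(O)$ and a small vector field $w$, put $v=\exp w$ and
$$F_Z(w)=\int_O\sigma^{ij}\langle\partial_iv,Z\circ v\rangle\,\partial_j\chi .$$
An integration by parts, using $JZ=0$, gives its derivative at $0$:
$$F'_Z(w)=\int_O\sigma^{ij}\big(\langle\nabla_iw,Z\rangle-\langle w,\nabla_iZ\rangle\big)\partial_j\chi=\int\big\langle J((1-\chi)Z),w\big\rangle.\tag{6}$$

**Lemma 4.** *The operator*
$$\mathcal L(w,p,Y)=\Big(Jw+\operatorname{div}\sum p_iT_i-\chi Y,\ \ Z\mapsto F_Z'(w)\Big)$$
*maps $H^1(\Omega)\times\mathbb R^d\times\mathfrak k(M)$ onto $H^{-1}(\Omega)\times\mathfrak k(O)^*$.*

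**Proof:** The range is closed and has finite codimension, because the Dirichlet problem for $J$ is Fredholm. Let $(y,Z)\in H_0^1(\Omega)\times\mathfrak k(O)$ annihilate the range.

By (6), $W=y+(1-\chi)Z$ is a Jacobi field in $\Omega$. Since $w$ is unrestricted on $\partial\Omega$, $W$ has the same Cauchy data as $Z$ there. Every component of $O$ reaches $\partial\Omega$, so $W=Z$ on $O$ by unique continuation. Thus $W$ extends to an element of $\mathcal J$, and $y=\chi W$.

Varying $p$ and using (5), we find $W\in\mathfrak k(M)$. Taking $Y=W$ gives $\int\chi^2|W|^2=0$. Hence $y=0$ and $Z=0$. ∎

We may therefore restrict the boundary values of $w$ to a finite dimensional space of smooth fields, keeping $\mathcal L$ surjective. Its kernel is then finite dimensional. We restrict $(w,p,Y)$ further to be $L^2$-orthogonal to this kernel, so that $\mathcal L$ becomes bijective. Define $\mathcal L_\lambda$ on the same space, with $J_\lambda$ and $T_{i,\lambda}$ in place of $J$ and $T_i$. It is Fredholm of index zero, by a homotopy of the coefficients.

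Fix $0<\alpha<1$. On $\overline\Omega$ we use the norms
$$|S|_\lambda=\sup|S|+\lambda^{-\alpha}[S]_\alpha,\qquad\|(w,p,Y)\|=\sup|w|+\lambda^{-1}|\nabla w|_\lambda+|p|+|Y| .$$
The tensors $\sigma_\lambda$ and $T_{i,\lambda}$ are bounded for $|\cdot|_\lambda$.

**Lemma 5.** *For large $\lambda$, $\mathcal L_\lambda$ is bijective. If $\mathcal L_\lambda(w,p,Y)=(e+\operatorname{div}S,\,z)$, then*
$$\|(w,p,Y)\|\le C\big(\sup|e|+|S|_\lambda+|z|\big),$$
*with $C$ independent of $\lambda$.*

**Proof:** In local coordinates the principal part of $J_\lambda$ is diagonal. Since $\operatorname{div}\sigma_\lambda$ is bounded, the other terms can be written as $O(w)+\operatorname{div}O(w)$. Apply the De Giorgi–Nash–Moser estimates to each component, with finitely many improvements of the integrability exponent. They bound $w$ in $H^1$ and in a fixed Hölder space by
$$C\big(\sup|e|+\sup|S|+|p|+|Y|+\|w\|_{L^2}+|w_{|\partial\Omega}|\big).$$
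The Schauder estimate on balls of radius $1/\lambda$ then bounds $\lambda^{-1}|\nabla w|_\lambda$ by the same quantity plus $C|S|_\lambda$. For bounded data, $w$ also has a uniform $C^{1,\alpha}$ bound near $\partial\Omega$, where the coefficients do not depend on $\lambda$.

Suppose the asserted estimate fails. Then, along a sequence $\lambda\to\infty$, there are elements $(w_\lambda,p_\lambda,Y_\lambda)$ of norm one whose data tend to zero. A subsequence converges to some $(w,p,Y)$, with $w_\lambda\to w$ uniformly and weakly in $H^1$.

For a test field $y$,
$$J_\lambda y=\sigma_\lambda^{ij}\big(\nabla_i\nabla_jy+R^h(y,e_i)e_j\big)+\nabla_{\operatorname{div}\sigma_\lambda}y\ \rightharpoonup\ Jy .$$
Hence $\int\langle w_\lambda,J_\lambda y\rangle\to\int\langle w,Jy\rangle$. It follows that $\mathcal L(w,p,Y)=0$, so $(w,p,Y)=0$. The estimates of the first paragraph now show that the norms tend to zero, a contradiction.

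In particular $\mathcal L_\lambda$ is injective, and so it is bijective. ∎

**Proof of Proposition 1:** We proceed in three steps.

*Step 1: solution in $\Omega$.* Put
$$\sigma_\lambda(p)=(\psi_\lambda)_*\Big(\big(R_\lambda+\sum p_i\dot R_{i,\lambda}\big)^{-1}dv_{g_0}\Big).$$
Then $\sigma_\lambda(p)=\sigma_\lambda+\sum p_iT_{i,\lambda}+O(|p|^2)$ in the norm $|\cdot|_\lambda$.

Let $\mathcal E_\lambda(w,p)$ be the tension of $\exp w$ for the conductivity $\sigma_\lambda(p)$, pulled back by the adjoint of the differential of $\exp$. This is the Euler–Lagrange expression of the energy in the variable $w$. Beyond second order, the energy density of $\exp w$ has terms of orders $|w|^3$, $|w|^2|\nabla w|$ and $|w|^2|\nabla w|^2$. Consequently
$$\mathcal E_\lambda(w,p)=\operatorname{div}\sigma_\lambda+J_\lambda w+\operatorname{div}\sum p_iT_{i,\lambda}+e(w,p)+\operatorname{div}S(w,p),$$
where $e$ and $S$ vanish to second order at $(0,0)$. Their quadratic terms contain at most one factor $\nabla w$.

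Fix $C_0$. On the ball $\|(w,p,Y)\|\le C_0\lambda^{-2}$ we have $|\nabla w|_\lambda=O(\lambda^{-1})$. On this ball, $e$ and $S$ therefore have Lipschitz constant $O(\lambda^{-1})$ in the norms of Lemma 5. The same holds for the nonlinear part of $F_Z$.

By Lemma 2, $\operatorname{div}\sigma_\lambda=O(\lambda^{-2})$. For $C_0$ large and then $\lambda$ large, Lemma 5 and the contraction principle give a solution in this ball of
$$\mathcal E_\lambda(w,p)=\chi Y,\qquad F_Z(w)=F_Z(0)\quad\text{for all }Z\in\mathfrak k(O).$$
It is smooth in $\Omega$ by elliptic regularity.

We claim that $Y=0$. Put $v=\exp w$, and apply (1) with the Killing field $Y$. Multiplying by $\chi$ and integrating gives
$$\int\chi\langle\tau(v),Y\circ v\rangle=-F_Y(w)=-F_Y(0)=0 .$$
The last equality is the same identity for the harmonic map $\mathrm{id}$. The left side equals $(1+o(1))\int\chi^2|Y|^2$, which proves the claim.

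Thus $v$ is harmonic in $\Omega$, and $w\to0$ in $C^1$. Away from $\overline U$ the conductivities converge smoothly, so there $w\to0$ in $C^\infty$ on compact subsets of $\Omega$.

*Step 2: extension to $M$.* If $M$ is closed, put $\tilde v=v$; there is nothing more to do in this step.

Otherwise, choose $\chi_1\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}\chi$, and put $\tilde v=\exp(\chi_1w)$. This is a diffeomorphism of $M$, since it is $C^1$-close to the identity and equal to it outside a compact set. Its tension is supported in a fixed compact subset of $O$ and tends to $0$ in $C^\infty$.

For $Z\in\mathfrak k(O)$, multiply (1) by $1-\chi$ and integrate over $O$. Do this for $\tilde v$ and for the identity. The boundary terms on $\partial\Omega$ are the same, so
$$\int_O\langle\tau(\tilde v),Z\circ\tilde v\rangle=F_Z(w)-F_Z(0)=0 .$$
By the Compact Support Theorem, there are tensors $\Sigma_\lambda\to0$ in $C^\infty$, supported in a fixed compact subset of $O$, such that
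$$\sigma'_\lambda=\tilde v_*\sigma_\lambda(p)+\Sigma_\lambda$$
is divergence free. In the closed case put $\Sigma_\lambda=0$.

Define $u_\lambda=\tilde v\circ\psi_\lambda$. It is a diffeomorphism, harmonic for the conductivity $u_\lambda^*\sigma'_\lambda$. All compactly supported variations in $O$ are admissible at level $k+1$. So the inverse of this conductivity differs from $R_\lambda$ by an admissible variation. The coefficients of this variation have supports in fixed compact subsets of the allowed open sets. They tend to $0$ uniformly, and smoothly away from $\overline U$.

We have therefore obtained a triple of level $k+1$ satisfying i). Since $\tilde v\to\mathrm{id}$ in $C^1$, Lemma 2 gives $\sigma'_\lambda\rightharpoonup\sigma$, which is ii).

*Step 3: regularity of the new triple.* Suppose the triple is not regular for a sequence $\lambda\to\infty$. Then there are Jacobi fields $y_\lambda$ of $\sigma'_\lambda$, not Killing, that annihilate all admissible variations. In particular, they are Killing outside $K$. Normalize them to have norm one in $L^2(\Omega)$ and to be orthogonal there to $\mathfrak k(M)$.

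On $M-K$ these fields lie in a bounded set of a fixed finite dimensional space. The Caccioppoli inequality bounds them in $H^1(\Omega)$. So a subsequence converges in $L^2(\Omega)$, and smoothly outside $K$, to a field $y$ of norm one orthogonal to $\mathfrak k(M)$. As in Lemma 5, $y\in\mathcal J$.

Since $\operatorname{div}\sigma'_\lambda=0$ and $y$ is smooth, $J_{\sigma'_\lambda}(y_\lambda-y)$ is bounded in $L^\infty(\Omega)$. A second application of the Caccioppoli inequality shows that $y_\lambda\to y$ strongly in $H^1(K)$.

The new triple has admissible variations that differ from $\dot R_{i,\lambda}$ by $o(1)$ uniformly. The corresponding variations of $\sigma'_\lambda$ are bounded and converge weakly to $T_i$. Pairing them with $\nabla y_\lambda$ and passing to the limit gives $\int\langle T_i,\nabla y\rangle=0$ for all $i$. By (5), $y\in\mathfrak k(M)$, a contradiction. This completes the proof of Proposition 1, and with it the proofs of Theorems 1 and 2. ∎
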